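\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tM}{\tilde{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dn}{{\downarrow}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}
\title[The zeta function as the trace of a contraction]{The zeta function of a gradient flow as the trace of a chain contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Sch\"utz's theorem that the noncommutative zeta function of a transverse gradient of a closed 1-form is the Dennis trace of the torsion of the natural equivalence between the completed simplicial complex and the Novikov complex. The flow itself contracts the mapping cone of this equivalence, up to a correction which does not contribute to the trace. Neither the form nor the vector field is perturbed.
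\end{abstract}
\maketitle

\section{Introduction}
Let $M$ be a closed connected smooth $n$-manifold with fundamental group $G$ and universal cover $\tM$. Let $\omega$ be a Morse form on $M$, that is, a closed 1-form whose local primitives are Morse functions. Its periods give a homomorphism $\xi:G\to\R$ and hence a Novikov ring $\Lambda=\widehat{\Z G}_\xi$. Let $v$ be the gradient of $\omega$ for some Riemannian metric, and assume that $v$ is transverse, meaning that all its stable manifolds $W^s(p)$ are transverse to all its unstable manifolds $W^u(q)$.

The trajectories of $-v$ between critical points define the Novikov complex $C_*(\omega,v)$. The closed orbits are recorded by a zeta function $\zeta(-v)$ in a completed Hochschild homology group $\widehat{H\!H}_1(\Z G)_\xi$. To link the two, take a smooth triangulation $\Delta$ of $M$. After a small isotopy it is \emph{adjusted} to $v$: each $k$-simplex is transverse to $W^u(p)$ whenever $\ind p\geq k$. Intersection numbers $[\sigma:p]$ of simplices $\sigma$ with the manifolds $W^u(p)$ in $\tM$ then give a map
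\begin{equation}\label{phi}
\varphi(v):\Lambda\otimes_{\Z G}C^\Delta_*(\tM)\to C_*(\omega,v),\qquad
\sigma\mapsto\sum_{\ind p=\dim\sigma}[\sigma:p]\,p .
\end{equation}
Let $\overline W$ be the subgroup of $K_1(\Lambda)/\langle\pm g\rangle$ represented by the units $1-a$ with $a$ supported in $\{\xi<0\}$, and let $\mathfrak{DT}:\overline W\to\widehat{H\!H}_1(\Z G)_\xi$ be induced by the Dennis trace. We give a new proof of the following theorem.

\begin{theo}[Sch\"utz {\cite[Th.1.1]{S2}}]\label{main}
For every Morse form $\omega$ on $M$ and every transverse $\omega$-gradient $v$, the map $\varphi(v)$ is a natural chain homotopy equivalence, its torsion belongs to $\overline W$, and
\[\mathfrak{DT}(\tau(\varphi(v)))=\zeta(-v).\]
\end{theo}

The form may be irrational, the closed orbits may be degenerate, and the complexes need not be acyclic.

The proof in \cite{S2} starts with gradients that satisfy Pajitnov's cellularity condition \cite{P2} for a rational approximation of $\omega$. For these the torsion is known from \cite{S1}, and it is matched with the closed orbits by a fixed point count. Both sides are then shown to be continuous in $v$, and Pajitnov's density theorem finishes the argument.

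None of these steps occurs here. The Dennis trace of the torsion of an acyclic complex is the alternating trace of $\delta\otimes\partial$, where $\delta$ is any chain contraction. The zeta function is by definition the same expression with $\delta$ replaced by the chain homotopy $D$ coming from a long piece of the flow. We complete $D$ to a contraction of the mapping cone of $\varphi(v)$ by adding terms which either lie far down in the Novikov filtration or follow approximate trajectories through a critical point. On a fine triangulation such terms cannot contribute to a given nontrivial conjugacy class, because no broken trajectory closes up. This is Section \ref{part2}. That the cone is contractible with torsion in $\overline W$ is shown first, in Section \ref{part1}, using a piecewise linear Lyapunov function. From \cite{S2} we take only definitions, and the results we quote are classical ones from algebraic and differential topology.

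For circle valued maps with critical points, torsion was related to closed orbits by Hutchings and Lee \cite{HL} and by Pajitnov \cite{P2}. Hutchings \cite{H} treated closed 1-forms by bifurcation analysis. These results are commutative, as is that of \cite{P4}, which reaches all Kupka--Smale gradients by perturbing to cellular ones. Noncommutative versions for cellular gradients are in \cite{P3,S1}. The existence of some equivalence with torsion in $\overline W$ is due to Pajitnov \cite{P1} and Latour \cite{L}. The later papers \cite{S3,S4} compare various equivalences and extend the continuity of $\zeta$ to more general vector fields.

Several of our ideas are borrowed. The expression of the Dennis trace of a torsion by a one parameter trace comes from Geoghegan and Nicas \cite{GN1,GN2}. The closest predecessor of our method is \cite{HL}. There the flow acts as a chain homotopy on chains in general position, and the logarithmic derivative of the torsion arises as a correction to a Lefschetz formula, in the acyclic commutative case. The flow is also used as a chain homotopy in \cite{HaL,HM}. The filtration in Section \ref{novikov} is a familiar one, see \cite[\S 9]{S2}, and filtering a complex by an affine height function is as in Bestvina and Brady \cite{BB}. The induction in Section \ref{part2} is a controlled form of the method of acyclic carriers.

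\section{Hochschild homology and torsion}\label{algebra}
The ring $\Lambda$ consists of the formal integer sums $\lambda=\sum\lambda(g)g$ which for each real $a$ have only finitely many terms with $\xi(g)\geq a$. Put $\|\lambda\|=\max\{e^{\xi(g)}\mid\lambda(g)\neq0\}$ and $\|0\|=0$.

For a ring $A$, let $\sim$ denote congruence in $A\otimes_\Z A$ modulo the Hochschild boundaries $ab\otimes c-a\otimes bc+ca\otimes b$. Then $H\!H_1(A)$ is the kernel of $a\otimes b\mapsto ab-ba$ modulo $\sim$. For matrices put $\tr(X\otimes Y)=\sum X_{ij}\otimes Y_{ji}$. We have $a\otimes1\sim0$ and
\begin{equation}\label{leibniz}
\tr(X\otimes YZ)\sim\tr(XY\otimes Z)+\tr(ZX\otimes Y).
\end{equation}
The Dennis trace $DT:K_1(A)\to H\!H_1(A)$ sends an invertible matrix $u$ to the class of $\tr(u^{-1}\otimes u)$.

The group $H\!H_1(\Z G)$ has one direct summand $H_\gamma$ for each conjugacy class $\gamma$ of $G$, coming from the tensors $g\otimes g'$ with $gg'\in\gamma$. The completion $\widehat{H\!H}_1(\Z G)_\xi$ is a subgroup of $\prod_\gamma H_\gamma$. The finite sums
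\[\theta_\gamma(\lambda\otimes\mu)=\sum_{gg'\in\gamma}\lambda(g)\mu(g')\,g\otimes g'\]
induce maps $\theta_\gamma:H\!H_1(\Lambda)\to H_\gamma$. By definition, $\mathfrak{DT}$ sends the class of $1-a$, where $\|a\|<1$, to the family $(\theta_\gamma DT(1-a))_\gamma$. Its components with $\xi(\gamma)\geq0$ vanish, since $DT(1-a)$ is represented by $-(1-a)^{-1}\otimes a$. For $\xi(\gamma)<0$ the map $\theta_\gamma DT$ kills all $\pm g$, so the $\gamma$-component may be computed from any representative in $K_1(\Lambda)$.

Let $(C,\partial)$ be a finitely generated free based complex of left $\Lambda$-modules. The matrix of a linear map $X$ is given on basis elements by $X(x)=\sum_yX_{xy}\,y$, and $X_k$ is the matrix of its restriction to $C_k$. For $X$ of degree one we put
\[R(X)=\sum_k(-1)^k\tr(X_k\otimes\partial_{k+1}),\qquad R_\gamma(X)=\theta_\gamma R(X).\]
If $C$ has a contraction $\delta$, its torsion $\tau(C)$ is the class of $\partial+\delta:C_{\rm odd}\to C_{\rm even}$, and does not depend on $\delta$. The torsion of a chain homotopy equivalence is that of its mapping cone; see \cite[\S\S 15, 16]{C}.

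\begin{lem}[compare \cite{GN1,GN2}]\label{dennis}
For every contraction $\delta$ of $C$, the chain $R(\delta)$ represents $DT(\tau(C))$.
\end{lem}
\begin{proof}
All products in this proof are products of matrices. If $\delta'$ is a second contraction and $s=\delta'\delta$, then $\delta'-\delta=s\partial-\partial s$. By (\ref{leibniz}) and $\partial^2=0$,
\[R(\delta'-\delta)=\sum_k(-1)^k\bigl(\tr(s_k\partial_{k+2}\otimes\partial_{k+1})+\tr(\partial_{k+1}s_k\otimes\partial_{k+2})\bigr)\sim0.\]
So we may replace $\delta$ by the contraction $\delta\partial\delta$ and assume $\delta^2=0$. Then $(\partial+\delta)^2=1$, and $DT(\tau(C))$ is represented by
\[\sum_{k\text{ even}}\tr(\delta_k\otimes\partial_{k+1})+\sum_{k\text{ odd}}\tr(\partial_{k+1}\otimes\delta_k).\]
By (\ref{leibniz}) we have $\tr(\delta_k\otimes\partial_{k+1})+\tr(\partial_{k+1}\otimes\delta_k)\sim\tr(I\otimes e)$, where $e=\delta_k\partial_{k+1}$. As $e^2=e$, the same relation shows that both $\tr(I\otimes e)$ and $\tr(e\otimes e)$ are congruent to $2\tr(e\otimes e)$. Hence both are congruent to $0$, and the lemma follows.
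\end{proof}

\section{Gradient flows and the zeta function}\label{flows}
We lift the metric, the vector field and all triangulations to $\tM$. From now on critical points and simplices are those of $\tM$. Let $f:\tM\to\R$ be a primitive of $\omega$. It is \emph{equivariant}, meaning that $f(gx)=f(x)+\xi(g)$. Let $\Phi_t$ be the flow of $-v$. Then $W^u(p)$ is the set of points $x$ with $\Phi_t(x)\to p$ as $t\to\infty$. It is a submanifold of $\tM$ of codimension $\ind p$. We orient the $W^s(p)$ in a $G$-invariant way, and this coorients the $W^u(p)$.

We recall the zeta function from \cite[\S\S 3, 5]{S2}. Given $T>0$ and a triangulation, take a simplicial approximation to the flow $[0,T]\times M\to M$, defined on a subdivision of the product cell structure. It lifts to a cellular homotopy $F$ on $\tM$ such that $F_t(x)$ lies in the smallest closed simplex containing $\Phi_t(x)$. Put $D(\sigma)=F_*([0,T]\times\sigma)$. Since $F_0$ maps each simplex to itself, it induces the identity on chains, so
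\begin{equation}\label{homotopy}
\partial D+D\partial=F_{T*}-1.
\end{equation}

\begin{defi}\label{zeta}
For $\xi(\gamma)\geq0$ the $\gamma$-component of $\zeta(-v)$ is zero. For $\xi(\gamma)<0$ it is the class of $R_\gamma(D)$, where first $T$ is taken sufficiently large and then the triangulation sufficiently fine.
\end{defi}

The signs agree with \cite{S2}, whose matrix $\tilde D^F_*$ equals $(-1)^kD_k$ in degree $k$.

A \emph{broken trajectory} is a continuous path $c:[a,b]\to\tM$, $a\leq b$, such that $f(c(s))=s$ and such that $c'=v/|v|^2$ away from the critical points. It consists of finitely many pieces of trajectories joined at critical points. We write $c(b)\succeq c(a)$. This is a $G$-invariant partial order on $\tM$, and we put $\dn K=\{y\mid x\succeq y\text{ for some }x\in K\}$. Transversality implies that for critical points
\begin{equation}\label{index}
p\succeq q,\ p\neq q\quad\Longrightarrow\quad\ind p>\ind q.
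\end{equation}
We need the usual compactness property of broken trajectories.

\begin{lem}\label{compact}
If $K\subset\tM$ is compact and $a\in\R$, the set of pairs $(x,y)$ with $x\in K$, $x\succeq y$ and $f(y)\geq a$ is compact.
\end{lem}
\begin{proof}
Let $r>0$ be so small that distinct critical points are more than $3r$ apart. Outside the $r$-balls about them, $|v|$ has a lower bound $\mu>0$. A path of diameter greater than $4r$ contains an arc of length at least $r$ outside these balls. So $f$ changes by at least $r\mu$ along any broken trajectory of that diameter. Thus broken trajectories are uniformly equicontinuous. A uniform limit of broken trajectories is again one, and $\tM$ is complete, so the Arzel\`a--Ascoli theorem applies.
\end{proof}

\begin{defi}
Let $\eps>0$. For nonempty sets $x,y\subset\tM$ of diameter less than $\eps$, write $x\to y$ if there are points $x'\succeq y'$ at distance less than $\eps$ from $x$ and $y$ respectively. A sequence $x_0\to\dots\to x_m$ is an \emph{$\eps$-path of length $m$}. It is \emph{critical} if some $x_i$ is a critical point, and then we write $x_0\Rightarrow_mx_m$.
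\end{defi}

Since $x\to x$, an $\eps$-path can always be made longer. The next lemma is a variant of the compactness argument for closed orbits in \cite[\S 5]{S2}, which goes back to Hutchings.

\begin{lem}\label{noloop}
Let $\gamma$ be a nontrivial conjugacy class and $m\geq1$. If $\eps$ is small enough, there are no $x$ and $g\in\gamma$ with $x\Rightarrow_mgx$.
\end{lem}
\begin{proof}
Suppose such paths $x_0\to\dots\to x_m=gx_0$ exist for a sequence $\eps\to0$. By continuing a path with its translate under $g$, we may let it start at its critical point. After translating and passing to a subsequence, $x_0$ is a fixed critical point $p$. The elements $g$ remain in $\gamma$.

In each step $f$ rises by at most a constant times $\eps$, and its final value is $f(p)+\xi(\gamma)$. So $f$ is uniformly bounded below on all the $x_i$. Applying Lemma \ref{compact} $m$ times, we find a subsequence along which each $x_i$ converges to a point $z_i$, with $p=z_0\succeq\dots\succeq z_m$. The orbit $Gp$ is closed and discrete, so $z_m=gp$ for some $g\in\gamma$. This contradicts (\ref{index}).
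\end{proof}

\section{The Novikov complex of a trap}\label{novikov}
The Novikov complex $N=C_*(\omega,v)$ consists of the formal integer sums of critical points having finitely many terms in each set $\{f\geq a\}$. The coefficient of $q$ in $\partial p$, where $\ind q=\ind p-1$, is the signed number of trajectories from $p$ to $q$. In other words it is the intersection number of $W^u(q)$ with the boundary of a small disc about $p$ in $W^s(p)$. If $\dn X=X$, the sums of critical points of $X$ form a subcomplex $N(X)$.

\begin{defi}
A \emph{trap} is an open set $U\subset\tM$ with $\dn U=U$ which contains $\{f<a\}$ for some $a$.
\end{defi}

For example, if $O$ is open and contains some $\{f<a\}$, then $\{x\mid\dn x\subset O\}$ is a trap. Indeed its complement is closed by Lemma \ref{compact}.

Call a singular simplex \emph{adjusted} if, for every $j$, its $j$-dimensional faces miss all $W^u(p)$ with $\ind p>j$. Let $S(U)$ be the complex generated by the adjusted simplices in $U$. We write $S(U,U')=S(U)/S(U')$, and likewise for $N$.

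\begin{lem}\label{generic}
For open $U\subset\tM$, the inclusion of $S(U)$ in the singular complex of $U$ is a homology isomorphism.
\end{lem}
\begin{proof}
By induction on dimension we choose for each singular simplex a homotopy in $U$ to an adjusted one, compatible with faces and constant if the simplex is already adjusted. For the inductive step, extend the homotopy given on the boundary. Then perturb the end map, relative to the boundary, so that on the interior it is smooth and transverse to the countably many $W^u(p)$. The resulting prisms give a chain deformation retraction onto $S(U)$.
\end{proof}

\begin{prop}\label{morse}
Formula (\ref{phi}) defines a chain map $\varphi:S(\tM)\to N$. For traps $U'\subset U$ it induces a homology isomorphism $S(U,U')\to N(U,U')$.
\end{prop}
\begin{proof}
Let $\mathcal P$ be the set of critical points in $U-U'$. For $-1\leq k\leq n$ put
\[Y^k=U-\bigcup\{W^u(p)\mid p\in\mathcal P,\ \ind p>k\}.\]
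Since $f$ is bounded below on $\mathcal P$, the $W^u(p)$ with $p\in\mathcal P$ form a locally finite family by Lemma \ref{compact}. If $x\in U$ is in the closure of such a $W^u(p)$, the same lemma gives $x\succeq p$. Then $x\in W^u(q)$ for some $q\succeq p$, and $q\in\mathcal P$. So by (\ref{index}) each $Y^k$ is open, and $Y^k-Y^{k-1}$ is a closed cooriented submanifold of $Y^k$ of codimension $k$. Its components are the sets $U\cap W^u(p)$ with $p\in\mathcal P$ of index $k$. They are contractible, because the flow moves any compact subset into a small disc about $p$.

By the Thom isomorphism, $H_j(Y^k,Y^{k-1})=0$ for $j\neq k$, and $H_k(Y^k,Y^{k-1})=N_k(U,U')$. The generator $p$ is represented by a small disc in $W^s(p)$, and the $p$-coordinate of a class is its intersection number with $W^u(p)$. Hence the boundary map of the triple $(Y^k,Y^{k-1},Y^{k-2})$ is the Novikov boundary, and the class of an adjusted $k$-chain $c$ in $U$ is $\varphi(c)$. Taking $U=\tM$ and $U'=\{f<a\}$ for all $a$, we see that $\varphi$ has values in $N$ and is a chain map.

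Next, $U'\subset Y^{-1}$, and both sets are invariant under the forward flow. Along the forward trajectory of a point of $Y^{-1}$, either $f\to-\infty$, or the trajectory is relatively compact and converges to a critical point, which must lie in $U'$. In both cases it enters $U'$. So the flow moves each compact subset of $Y^{-1}$ into $U'$, and $H_*(U,U')=H_*(Y^n,Y^{-1})$.

The theorem on cellular filtrations \cite[V.1]{D} identifies this group with the homology of the complex $H_k(Y^k,Y^{k-1})$, by sending a relative $k$-cycle lying in $Y^k$ to its class in $H_k(Y^k,Y^{k-1})$. On adjusted cycles this map is $\varphi$. Lemma \ref{generic} completes the proof.
\end{proof}

If $\Delta$ is adjusted, an ordering of its vertices makes $C_*^\Delta(\tM)$ a subcomplex of $S(\tM)$, and $\varphi(v)$ is obtained by restricting $\varphi$. By Lemma \ref{generic}, the inclusion of $S(\tM)$ in the singular complex is a chain homotopy equivalence of free $\Z G$-complexes. So the maps $\varphi(v)$ for two adjusted triangulations correspond, up to chain homotopy, under the canonical equivalence between their simplicial complexes. This is the naturality in Theorem \ref{main}.

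Let $\Delta'$ be a subdivision of $\Delta$. By the transversality theorem there are diffeomorphisms $\psi$ of $M$, arbitrarily $C^1$-close to the identity, for which $\psi\Delta'$ is adjusted. The canonical equivalence from $\Delta$ to $\psi\Delta'$ is subdivision followed by $\psi_*$, and has zero Whitehead torsion \cite[\S 7]{M}. Therefore \emph{we may replace $\Delta$ by $\psi\Delta'$} without affecting whether $\varphi(v)$ is an equivalence, or its torsion.

From now on $(C,d)$ is the mapping cone of $\varphi(v)$. Its \emph{generators} are the simplices $\sigma$, in degree $\dim\sigma+1$, and the critical points $p$, in degree $\ind p$, and
\[d\sigma=-\partial\sigma+\varphi(\sigma),\qquad dp=\partial p.\]
One generator from each $G$-orbit gives a $\Lambda$-basis.

Let $h:\tM\to\R$ be continuous, equivariant and nonincreasing along the flow. The \emph{level} of a generator $x$ is $\ell(x)=\max_xh$. Since $h-f$ is bounded, $C$ consists of the formal sums of generators with finitely many terms above each level. The sums of generators of level less than $a$ form a subcomplex $C_{<a}$. A linear map $B$ \emph{lowers levels} if $\ell(y)<\ell(x)$ whenever $y$ occurs in $B(x)$. As there are finitely many orbits of generators, $B$ then lowers levels by more than some $\eta>0$, and $\sum B^j$ converges. In particular, if $\delta_0$ has degree one and $B=1-d\delta_0-\delta_0d$ lowers levels, then
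\begin{equation}\label{series}
\delta=\delta_0+\delta_0(B+B^2+\cdots)
\end{equation}
is a contraction of $C$, because $B$ commutes with $d$.

\section{Proof of the main theorem, Part 1}\label{part1}
We choose $h$ so that the level preserving part of $d$ splits into finite complexes over $\Z$.

\begin{lem}\label{lyapunov}
After subdividing $\Delta$, there are an equivariant function $h$, affine on each simplex, and pairwise disjoint finite subcomplexes $P_p$, one for each critical point, with $gP_p=P_{gp}$, such that:
\begin{enumerate}
\item[(a)] $P_p$ is a neighborhood of $p$ on which $h$ is constant;
\item[(b)] on each closed $n$-simplex not contained in any $P_p$, the derivative of $h$ along $v$ is positive;
\item[(c)] if $h$ is constant on an edge, both ends of the edge lie in the same $P_p$.
\end{enumerate}
\end{lem}
\begin{proof}
All choices are made $G$-invariantly. Take small open balls $V_p$ about the critical points, with disjoint closures. Take a smooth function $\rho\geq0$ supported in their union and equal to a positive constant near each $p$. After scaling $\rho$ down, both $f-\rho$ and $f+\rho$ have positive derivative along $v$ off the critical points. Choose open balls $O_p\subset V_p$ about $p$ on whose closures $f-\rho<f(p)<f+\rho$.

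We use Whitehead's secant approximation \cite[\S 9]{Mu}: a finite complex has a sequence of subdivisions, with mesh tending to zero, along which the affine interpolations of any smooth function on one of its closed simplices converge uniformly, together with their first derivatives. Let $f^-\leq f^+$ be the interpolations of $f-\rho$ and $f+\rho$. Far enough along the sequence, we have $f^-<f(p)<f^+$ on $O_p$. On every $n$-simplex the derivatives of $f^\pm$ along $v$ are positive outside $\bigcup O_p$. Moreover every simplex on which $f^-$ and $f^+$ differ lies in some $V_p$, and no edge joins two of the $V_p$.

On $V_p$ let $h$ be the middle one of the three values $f^-$, $f(p)$, $f^+$. Elsewhere let $h=f^-=f^+$. Subdivide so that on each simplex $h$ equals $f^-$, or $f^+$, or, for a simplex in $V_p$, the constant $f(p)$. Let $P_p$ be the union of the $n$-simplices in $V_p$ on which $h=f(p)$. Every $n$-simplex meeting $O_p$ is of this kind, which gives (a) and (b). These conditions survive a small change of the values of $h$ at the vertices outside $\bigcup P_p$. The ends of an edge lie in different $G$-orbits, so a generic such change gives (c).
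\end{proof}

\begin{prop}\label{witt}
The map $\varphi(v)$ is a chain homotopy equivalence, and $\tau(\varphi(v))\in\overline W$.
\end{prop}
\begin{proof}
Conditions (a)--(c) persist when the triangulation, $h$ and the $P_p$ are moved by a diffeomorphism $C^1$-close to the identity. So we may assume that they hold for an adjusted triangulation. By (a) and (b), $h$ is nonincreasing along the flow, and a trajectory on which $h$ is constant lies in a single $P_p$. We define levels using $h$.

The set $\{h<a\}$ is a trap. It deformation retracts linearly onto the union of the simplices of level less than $a$. By Lemma \ref{generic} and Proposition \ref{morse}, $C_{<b}/C_{<a}$ is therefore acyclic for all $a<b$. Write $d=d_0+d_1$, where $d_0$ preserves levels and $d_1$ lowers them by more than some $\eta>0$. The differential of $C_{<a+\eta}/C_{<a}$ is then $d_0$.

Divide the vertices into \emph{clusters}: the vertices of each $P_p$ form one cluster, and every other vertex is a cluster by itself. The group $G$ permutes the clusters freely. By (c), the highest vertices of a simplex lie in one cluster, and we assign the simplex to it. We assign $p$ to the cluster of $P_p$. Each cluster receives finitely many generators, all of the same level.

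The map $d_0$ respects this assignment. This is clear for a face of $\sigma$ having the same level as $\sigma$. Suppose $p$ occurs in $\varphi(\sigma)$ and $\ell(p)=\ell(\sigma)$. Then $h$ is constant on a trajectory from an interior point of $\sigma$ to $p$, so $\sigma\subset P_p$. Finally $d_0p=0$, since $h$ is not constant on a trajectory between distinct critical points.

Thus the generators assigned to a cluster span a finitely generated free $\Z$-complex under $d_0$. It is a direct summand of some $C_{<a+\eta}/C_{<a}$, hence acyclic, hence contractible. Choose a contraction for one cluster in each $G$-orbit, and use the generators assigned to these clusters as the $\Lambda$-basis of $C$. We obtain a level preserving map $\delta_0$ with $d_0\delta_0+\delta_0d_0=1$, and both $d_0$ and $\delta_0$ have integer matrices. Now $1-d\delta_0-\delta_0d$ lowers levels, so (\ref{series}) gives a contraction $\delta$ of $C$. Hence $\varphi(v)$ is an equivalence.

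Since $d_1$ and $\delta-\delta_0$ lower levels, on $C_{\rm odd}$ we have
\[d+\delta=(d_0+\delta_0)\circ(1-X),\]
where $X$ lowers levels. The first factor is invertible over $\Z$, so its class in $K_1(\Lambda)$ is that of $\pm1$. The entries of $X$ satisfy $\|X_{xy}\|<e^{\ell(x)-\ell(y)}$. We finish by Gaussian elimination, as in \cite{P3,S1}. A pivot $1-X_{xx}$ has $\|X_{xx}\|<1$. Clearing its row and column replaces $X_{yz}$ by $X_{yz}+X_{yx}(1-X_{xx})^{-1}X_{xz}$, which satisfies the same bound. By induction the class of $1-X$ lies in $\overline W$.
\end{proof}

\section{Proof of the main theorem, Part 2}\label{part2}
We now define levels using $h=f$. Suppose that $3\eps\max|v|<1$ and that $\Delta$ is adjusted, with all simplices of diameter less than $\eps$. For generators $x$ and $y$, the relation $x\to y$ then implies $\ell(y)<\ell(x)+1$. Also $x\to y$ whenever $y$ occurs in $dx$. The next lemma says that a cycle can be filled near the trajectories which leave it.

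\begin{lem}\label{fill}
Let $z\in C_k$ with $dz\in C_{<a}$. There is $w\in C_{k+1}$ with $z-dw\in C_{<a+1}$ such that each generator in $w$ is reached by an $\eps$-path of length $2$ from a generator in $z$ of level at least $a$.
\end{lem}
\begin{proof}
We may discard the terms of $z$ of level less than $a$. Let $K$ be the union of the remaining generators, and put $U'=\{f<a\}$. Let $L'\subset L$ be the unions of the closed simplices meeting $U'$ and $U'\cup\dn K$ respectively. Let $O'\subset O$ be their open stars in the barycentric subdivision. These deformation retract onto $L'$ and $L$, and lie within distance $\eps$ of them. All points within distance $\eps$ of $L'$ satisfy $f<a+1$.

The trap $U=\{x\mid\dn x\subset O\}$ contains $K\cup U'$. With $N'=N(\dn O,\dn O\cap\{f<a+1\})$, inclusions give maps between cones of $\varphi$:
\begin{align*}
\Cone\bigl(S(U,U')\to N(U,U')\bigr)&\longrightarrow\Cone\bigl(S(O,O')\to N'\bigr)\\
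&\longleftarrow\Cone\bigl(C_*^\Delta(L,L')\to N'\bigr).
\end{align*}
The chain $z$ defines a cycle in all three. The first cone is acyclic by Proposition \ref{morse}, and the second map is a homology isomorphism by Lemma \ref{generic}. So $z$ bounds in the third cone. This gives $w$ with $z-dw\in C_{<a+1}$, made of simplices of $L$ not in $L'$ and of critical points $p\in\dn O$ with $f(p)\geq a+1$.

A simplex $\sigma$ of $L$ not in $L'$ is a face of a simplex meeting $\dn K$, so $x\to\sigma$ for some $x$ in $z$. For $p$ as above, there is a point $y\in O$ with $y\succeq p$. It is within $\eps$ of a simplex $\sigma$ of $L$, which is not in $L'$ because $f(y)\geq a+1$. So $x\to\sigma\to p$ for some $x$ in $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{witt} only the trace formula remains. Both sides have zero $\gamma$-component when $\xi(\gamma)\geq0$. Fix $\gamma$ with $\xi(\gamma)<0$, and put
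\[m=3n+8,\qquad r=2m-\xi(\gamma).\]
Choose $\eps$ as in Lemma \ref{noloop}, with $3\eps\max|v|<1$. Away from the critical points $|v|$ is bounded below. So for large $T$, every trajectory segment of duration $T$ either comes within $\eps$ of a critical point or lowers $f$ by at least $r+1$.

Take such a $T$, a subdivision of mesh less than $\eps$, and a homotopy $F$, so that $R_\gamma(D)$ represents the $\gamma$-component of $\zeta(-v)$ as in Definition \ref{zeta}. Move the triangulation by a small diffeomorphism to make it adjusted, and conjugate $F$ by that diffeomorphism. The matrices of $D$ and $\partial$ do not change. The mesh is still less than $\eps$, and $F_t$ is still within $\eps$ of $\Phi_t$.

\smallskip
\emph{The defect of $D$.} Regard $D$ as a map of degree one on $C$ which vanishes on critical points. This does not change $R(D)$, since the shift of degree cancels the sign of $\partial$ in $d$. By (\ref{homotopy}), the chain map $Q=1-dD-Dd$ is given by
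\[Q(\sigma)=F_{T*}(\sigma)-\varphi(D\sigma),\qquad Q(p)=p.\]
We claim that every generator $y$ occurring in $Q(x)$ satisfies
\begin{equation}\label{defect}
x\Rightarrow_2y\qquad\text{or}\qquad\ell(y)<\ell(x)-r.
\end{equation}
This is clear if $x$ is a critical point. If $p$ occurs in $\varphi(D\sigma)$, then $\sigma\to\sigma'\to p$ for a simplex $\sigma'$ in $D\sigma$. If $y$ occurs in $F_{T*}(\sigma)$, then $y$ is within $\eps$ of the end of a trajectory segment of duration $T$ starting in $\sigma$. If this segment comes within $\eps$ of a critical point $p$, then $\sigma\to p\to y$. Otherwise $\ell(y)<\ell(\sigma)-r$. This proves (\ref{defect}).

\smallskip
\emph{The correction.} We construct a $\Lambda$-linear map $E$ of degree one such that, with $B=Q-dE-Ed$, every generator $x$ of degree $k$ satisfies
\begin{equation}\label{induction}
x\Rightarrow_{3k+4}y\ \text{ for all $y$ in $E(x)$},\qquad B(x)\in C_{<\ell(x)-r+k+1}.
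\end{equation}
These conditions are $G$-invariant, so it suffices to treat basis elements. Suppose $E$ is defined in degrees below $k\geq0$, and let $x$ be a basis element of degree $k$. Put
\[z=Q(x)-E(dx),\qquad a=\ell(x)-r+k.\]
Then $dz=B(dx)\in C_{<a}$. By (\ref{defect}) and the inductive hypothesis, $x\Rightarrow_{3k+2}y$ for every $y$ in $z$ of level at least $a$. Let $E(x)$ be the chain $w$ given by Lemma \ref{fill}. Then $B(x)=z-dw$, and (\ref{induction}) holds.

The degrees of $C$ are at most $n+1$. Hence $x\Rightarrow_{m-1}y$ for all $y$ in $E(x)$, and $D+E$ raises levels by less than $m$. The map $B=1-d(D+E)-(D+E)d$ lowers levels by more than $r-n-2$. By (\ref{series}),
\[\delta=D+E+X,\qquad X=(D+E)(B+B^2+\cdots),\]
is a contraction of $C$. Here $X$ lowers levels by more than $r-n-2-m$, which exceeds $-\xi(\gamma)$.

\smallskip
\emph{The trace.} A term $g\otimes g'$ of $R_\gamma(E)$ comes from basis elements $x,y$ such that $gy$ occurs in $E(x)$, $g'x$ occurs in $dy$, and $gg'\in\gamma$. This would give
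\[x\Rightarrow_{m-1}gy\to gg'x,\]
which Lemma \ref{noloop} excludes. In the same way a term of $R_\gamma(X)$ would give
\[\ell(x)+\xi(\gamma)=\ell(gg'x)\leq\ell(gy)<\ell(x)+\xi(\gamma).\]
So $R_\gamma(E)=R_\gamma(X)=0$, and we have an equality of Hochschild chains
\[R_\gamma(\delta)=R_\gamma(D).\]
By Lemma \ref{dennis} the left side represents the $\gamma$-component of $\mathfrak{DT}(\tau(\varphi(v)))$. The right side represents that of $\zeta(-v)$.
\end{proof}

\end{document}
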